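\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand\chars[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}
\newcommand\tc[2]{\theta\chars{#1}{#2}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\wP}{{\widetilde P}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hf}{\operatorname{hf}}

\theoremstyle{plain}
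\newtheorem{thm}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The weak Schottky problem in polynomial degree]{A solution to the weak Schottky problem in polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the locus of Jacobians of genus $g$ curves is an irreducible component of the zero locus of $(g-2)(g-3)/2$ polynomials of degree $O(g^4)$ in the theta constants. The equations of Farkas, Grushevsky and Salvati Manni have degree $2^{3\cdot 2^{g-4}+1}$. We show moreover that the full ideal of relations among the theta constants of Jacobians is the saturation of an ideal generated in degree $O(g^4)$ by one polynomial of degree $O(g^4)$. The proof rests on a degree bound for projective varieties that does not involve the number of variables.
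\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are complex, and theta constants are always the classical ones, with even half-integer characteristics. We prove that the weak Schottky problem can be solved by polynomials in theta constants whose degree grows polynomially with the genus.

\begin{mthm*}
There is an absolute constant $C$ such that for any $g\ge 4$ there exist homogeneous polynomials $Q,S_1,\ldots,S_l$ of degree at most $Cg^4$ in the genus $g$ theta constants, with the following properties.
\begin{enumerate}
\item The polynomial $Q$ does not vanish identically on Jacobians, and on the open subset $\{Q\ne0\}$ of $\PP^{2^{g-1}(2^g+1)-1}$ the equations $S_1=\ldots=S_l=0$ define the Jacobian locus as a reduced scheme. Thus the ideal of all relations among the theta constants of Jacobians is
$$\calI_g^J=(S_1,\ldots,S_l):Q^\infty .$$
\item Some $(g-2)(g-3)/2$ of the $S_i$ give a weak solution to the Schottky problem: the Jacobian locus is an irreducible component of their common zero locus in $\calA_g(4,8)$, and their differentials are linearly independent at a general Jacobian.
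\end{enumerate}
\end{mthm*}

Farkas, Grushevsky and Salvati Manni~\cite{fgsm} gave a weak solution by the same number of polynomials in the same variables, of degree $2^{3\cdot 2^{g-4}+1}$. Their polynomials are given by a closed formula. Ours are not, although the degree bound reduces finding them to a finite linear system (Remark~\ref{rem:linear}).

\medskip
The first equation for Jacobians is Schottky's polynomial of degree $16$ in genus $4$, whose zero locus is the Jacobian locus by the work of Igusa~\cite{igusa4} and Freitag~\cite{freitag4}. In genus $5$, Accola~\cite{accola} found a weak solution of degree $32$. For arbitrary genus, van Geemen~\cite{vg} and Donagi~\cite{donagi} proved that the Schottky-Jung identities give a weak solution, and in~\cite{fgsm} this was made explicit. The doubly exponential degree in~\cite{fgsm} comes from multiplying over all choices of sign for $3\cdot2^{g-4}$ square roots. In a different direction, Grushevsky~\cite{grdegree} bounded the degree of the Jacobian locus by $2^{O(g^2)}$, which yields equations of that degree. He also gave an effective procedure for deriving equations from Shiota's characterization~\cite{shiota} of Jacobians by the KP equation. We refer to~\cite{grsurvey} for a survey, and to the book of Freitag and Salvati Manni~\cite{fsm} for a current account of theta relations.

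If derivatives of theta functions are allowed, equations of small weight are easier to find. For example, McCrory, Shifrin and Varley~\cite{msv} constructed modular forms vanishing on Jacobians from the cubic Taylor term of an odd theta function. However, such forms do not directly answer the classical question. The ring of modular forms is the normalization of the ring of theta constants~\cite{igusabook}, and for $g\ge6$ the two rings do not even define the same projective variety~\cite{igusavariety}. To turn a modular form into a polynomial one has to clear a denominator. This denominator must have small degree, although there are about $2^{2g-1}$ variables, and it must not vanish on the Jacobian locus. Producing such a denominator is the main point of this paper.

\medskip
We now describe how this is done. Theta constants define an embedding $Th:\calA_g(4,8)\hookrightarrow\PP^N$ of the level cover of the moduli space of principally polarized abelian varieties, where $N+1=2^{g-1}(2^g+1)$. We denote by $J\subset X\subset\PP^N$ the closures of the images of the Jacobian locus and of $\calA_g(4,8)$, so that $\calI_g^J$ is the homogeneous ideal of $J$. The variety $X$ satisfies Riemann's quartic relations, and the Hilbert functions of $J$ and $X$ drop below $2^r$ in a degree $r$ that is polynomial in $g$. These two facts allow us to apply the following general theorem. Here $\hf_Z(r)$ is the dimension of the space of degree $r$ forms restricted to $Z$.

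\begin{thm}\label{thm:general}
Let $Z\subset\PP^N$ be an irreducible projective variety, with $N$ arbitrary, and let $r\ge1$ be such that $\hf_Z(r)<2^r$. Let $I$ be a set of forms of degree $e\ge2$ vanishing on $Z$, and put $d:=(e+2)r^2$. Then there exist an irreducible projective variety $W$ with $Z\subset W\subset V(I)$, and a form $Q$ of degree $d$ not vanishing identically on $Z$, such that:
\begin{itemize}
\item[(a)] on the open set $\{Q\ne0\}$, the ideal sheaf of $W$ is generated by forms of degree $d$;
\item[(b)] for any $k\ge0$ and any section $F$ of $\calO(k)$ on the normalization of $W$, the product $QF$ is the restriction of a form of degree $d+k$.
\end{itemize}
\end{thm}

For $Z=X$ this bounds the conductor of the ring of theta constants.

\begin{cor}\label{cor:conductor}
For any $g\ge4$ there is a homogeneous polynomial $Q$ of degree $O(g^4\log^2g)$ in the theta constants, not identically zero on $\calA_g(4,8)$, such that for every modular form $F$ for $\Gamma_g(4,8)$ the product $QF$ is a polynomial in the theta constants.
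\end{cor}

\noindent This applies in particular to the Jacobian determinants of odd theta functions, which in genus one are computed by Jacobi's derivative formula.

\smallskip
For the Main Theorem we take $Z=J$, and $I$ the set of Riemann's relations. The variety $W$ then contains the diagonal period matrices, and a computation at such a matrix shows that $W\subset X$. Part (a) cuts out $W$ in the projective space, and part (b) turns modular forms defining $J$ into polynomials defining $J$ inside $W$. The Schottky-Jung proportionalities are not used.

\smallskip
The paper is organized as follows. In Section 2 we set up the notation and linearize Riemann's relations at a diagonal period matrix. In Section 3 we eliminate the parameters from the KP equation, obtaining modular forms of weight $O(g^2)$ whose zero locus has $J$ as a component. Section 4 contains a lifting lemma derived from the Kawamata-Viehweg vanishing theorem. In Section 5 we reduce the number of variables and prove Theorem~\ref{thm:general}. In Section 6 we prove the Main Theorem and Corollary~\ref{cor:conductor}.

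\section{Riemann's quartic relations near the diagonal}
Let $\calH_g$ be the Siegel upper half-space. We write $\calA:=\calA_g(4,8)=\calH_g/\Gamma_g(4,8)$; this is a smooth variety of dimension $n:=g(g+1)/2$. For $m=\chars\ep\de$ with $\ep,\de\in\ZZ^g$ put
$$
\theta_m(\tau,z):=\sum_{x\in\ZZ^g+\ep/2}\exp\left(\pi i\,x^t\tau x+2\pi i\,x^t(z+\de/2)\right).
$$
Then $\tc{\ep+2a}{\de+2b}=(-1)^{\ep^tb}\tc\ep\de$. We represent elements of $K_g:=(\ZZ/2\ZZ)^{2g}$ by characteristics with entries $0$ and $1$. The theta constants are the values $\theta_m(\tau,0)$ for even $m\in K_g$; for odd $m$ these values are zero.

We use the following standard facts, see~\cite{igusabook}. For $\ga=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\Gamma_g(4,8)$ one has
\begin{equation}\label{eq:transf}
\theta_m\left(\ga\tau,(C\tau+D)^{-t}z\right)=\det(C\tau+D)^{1/2}\,e^{b(z)}\,\theta_m(\tau,z),
\end{equation}
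where the square root and the quadratic form $b$ depend on $\ga$ and $\tau$, but not on $m$. The square root defines a line bundle $\calL$ on $\calA$, and the canonical bundle of $\calA$ is $\calL^{2g+2}$. We call a section of $\calL^k$ a modular form of \emph{degree} $k$; its weight is $k/2$. The map $Th$ identifies $\calA$ with an open subset of $X$. The normalization of $X$ is the Satake compactification $\calA^*$. The bundle $\calL$ extends to $\calA^*$ as the pullback of $\calO(1)$, which is ample and base point free, and modular forms extend to sections on $\calA^*$.

The set of all period matrices of smooth curves is the image of Teichm\"uller space, so $J$ is irreducible. It has dimension $3g-3$, and contains the images of the diagonal period matrices.

For any four characteristics $m_j=\chars{\ep_j}{\de_j}$ whose sum is zero in $K_g$, Riemann's formula for theta constants reads
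\begin{equation}\label{eq:riemann}
\prod_{j=1}^4\tc{\ep_j}{\de_j}=2^{-g}\sum_{a,b\in\{0,1\}^g}(-1)^{a^t\left(b+\frac12\sum_j\de_j\right)}\prod_{j=1}^4\tc{\ep_j+a}{\de_j+b}.
\end{equation}
Reducing the characteristics modulo $2$, we regard these identities as quartic forms on $\PP^N$. We will use that the sign of each term on the right is a product over the $g$ columns of the corresponding signs in genus one.

It goes back to Mumford~\cite{mumford} that moduli spaces with theta structure are components of the schemes defined by such relations, see also~\cite{fsm}. We need to know that no other component contains $J$, and we check this directly.

\begin{prop}\label{prop:riemann}
Let $t\in\calH_1$ and $\tau_0:=\diag(t,\ldots,t)$. Near $Th(\tau_0)$, the subscheme of $\PP^N$ defined by the relations~\eqref{eq:riemann} is equal to $X$. In particular, any irreducible variety that contains $J$ and satisfies these relations is contained in $X$.
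\end{prop}
\begin{proof}
This subscheme contains $X$, so it is enough to show that the tangent space to its affine cone at the point $(\theta_m(\tau_0,0))_m$ has dimension at most $n+1$.

Let $o:=\chars11$, and let $\al,\be,\ga$ denote the three even elements of $K_1$, in any order. Put $\vartheta_\al:=\theta_\al(t,0)\ne0$ and $\vartheta_o:=1$. For $m\in K_g$ let $\vartheta_m$ be the product of these numbers over the columns of $m$. Then $\theta_m(\tau_0,0)$ equals $\vartheta_m$ if $m$ has no odd column, and is zero otherwise. We write a tangent vector as $(\psi(m)\vartheta_m)_m$, with $\psi(m)=0$ for odd $m$. The derivative of the monomial $\theta_{m_1}\theta_{m_2}\theta_{m_3}\theta_{m_4}$ along this vector is $\prod_j\vartheta_{m_j}$ times
$$
\begin{cases}
\psi(m_1)+\ldots+\psi(m_4)&\text{if no $m_j$ has an odd column,}\\
\psi(m_j)&\text{if only $m_j$ has odd columns,}\\
0&\text{otherwise.}
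\end{cases}
$$

A relation~\eqref{eq:riemann} is specified by choosing, in each column, a quadruple of elements of $K_1$ with sum zero. On the right-hand side each quadruple runs over its four translates. A translate containing $o$ at least twice contributes nothing to the derivative. We use four types of quadruples, for which the remaining translates are as follows; the signs are read off from~\eqref{eq:riemann} in genus one.
\begin{itemize}
\item[(A)] $(\al,\al,\be,\be)$. The translates are $(\al,\al,\be,\be)$ and $(\be,\be,\al,\al)$, both with sign $+$.
\item[(B)] $(o,o,\ga,\ga)$. The translates are the same two, with opposite signs.
\item[(C)] $(o,o,o,o)$. The translates are the three quadruples $(\al,\al,\al,\al)$, with signs $\rho_\al$ such that $\sum_\al\rho_\al\vartheta_\al^4=0$.
\item[(D)] $(o,\al,\be,\ga)$. The translates are four permutations of this quadruple, with $o$ occurring once in each position.
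\end{itemize}
For a set $O\subset\{1,\ldots,g\}$ of even cardinality, let $\psi_O$ be the restriction of $\psi$ to the characteristics whose set of odd columns is $O$. It is a function of the other $g-|O|$ columns, each of which takes three values.

Suppose first that $O\ne\emptyset$. Take one and the same quadruple (D) in all columns in $O$, and any quadruple $(\al_i,\al_i,\be_i,\be_i)$ of type (A) in each column $i\notin O$. A term on the right contributes only if $o$ is in the same position in all the columns in $O$. Its sign is then $+$, because $|O|$ is even. The factor $\prod_j\vartheta_{m_j}$ is the same for all contributing terms, and we get
$$
\psi_O\big((\al_i)_{i\notin O}\big)=2^{2-|O|}\cdot\Big(\text{average of $\psi_O$ over }\prod_{i\notin O}\{\al_i,\be_i\}\Big).
$$
The right-hand side does not change if some $\al_i$ and $\be_i$ are exchanged. Thus $\psi_O$ is constant on each such product set, and hence constant. The same equation then gives $\psi_O=0$ unless $|O|=2$. The functions $\psi_O$ with $O\ne\emptyset$ therefore depend on at most $\binom g2$ parameters.

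Now consider $\psi_\emptyset$. A column of type (A) has the effect of adding the values at $\al$ and at $\be$ in that column. A function on three points is determined by these three pairwise sums, so a relation that holds for all choices of the columns of type (A) holds for all fixed values of those columns. Taking type (B) in two columns and type (A) elsewhere, we find that all mixed second differences of $\psi_\emptyset$ vanish; the four characteristics $m_j$ contribute equally here, since the two changes of sign cancel. Hence $\psi_\emptyset=\psi_1+\ldots+\psi_g$, where $\psi_i$ depends only on the $i$'th column. Taking type (C) in column $i$ and type (A) elsewhere gives $\sum_\al\rho_\al\vartheta_\al^4\psi_i(\al)=0$. So each $\psi_i$ lies in a two-dimensional space containing the constants, and $\psi_\emptyset$ depends on at most $g+1$ parameters.

The total is $\binom g2+g+1=n+1$, as required.
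\end{proof}

\section{Eliminating the parameters from the KP equation}
In this section we construct equations for $J$ that are modular forms. They involve derivatives of theta functions, which will be removed in Section 6.

\begin{prop}\label{prop:modular}
For any $g\ge4$ there is a collection of modular forms of degree $70g^2$ whose common zero locus in $\calA$ has $J\cap\calA$ as an irreducible component.
\end{prop}

We first recall the two results that we use. Let $\Phi(z):=(\theta_m(\tau,z)^2)_{m\in K_g}$; the components of this vector span the space of theta functions of the second order. For $q\in\Sym^2\CC^g$ let $\partial_q$ be the corresponding second order operator in $z$. If $\tau$ is indecomposable, then the $n+1$ vectors $\Phi(0)$ and $\partial_i\partial_j\Phi(0)$, $i\le j$, are linearly independent~\cite{sasaki}. The KP equation is
\begin{equation}\label{eq:KP}
\partial_U^4\Phi(0)=\partial_q\Phi(0)+c\,\Phi(0),\qquad q=U\cdot U''-\tfrac34\,U'\cdot U',
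\end{equation}
where $U,U',U''\in\CC^g$ and $c\in\CC$. We call $U\ne0$ a \emph{KP vector} if~\eqref{eq:KP} holds for some $U',U'',c$. By Krichever's construction, every non-zero tangent vector to a curve in its Jacobian is a KP vector. Shiota's theorem~\cite{shiota} says that an indecomposable $\tau$ that has a KP vector is the period matrix of a curve. See~\cite{taimanov} for both statements.

The second result recovers tangent vectors to the curve from an odd theta function. For odd $m$, let $\ell_m$ be the linear term of $\theta_m(\tau,z)$ at $z=0$. The following is due to McCrory, Shifrin and Varley~\cite{msv}; we include the short proof.

\begin{lm}\label{lm:fermat}
Let $p_1+\ldots+p_{g-1}$ be a theta characteristic with $h^0=1$ on a smooth curve, with the $p_i$ distinct, and let $m$ be the corresponding odd characteristic. Let $U_i\in\CC^g$ be a non-zero tangent vector to the Abel-Jacobi curve at $p_i$. Then $\ell_m\ne0$, the $U_i$ form a basis of $\ker\ell_m$, and the cubic term of $\theta_m(\tau,\sum s_iU_i)$ is $\sum c_is_i^3$, with all $c_i\ne0$.
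\end{lm}
\begin{proof}
Let $\omega$ be the vector of normalized holomorphic differentials, and choose local coordinates $s_i$ at $p_i$ such that
$$z(s):=\sum_i\int_{p_i}^{s_i}\omega=\sum_i s_iU_i+O(|s|^2).$$
By Riemann's theorems, $\theta_m(\tau,z(s))$ vanishes identically and $\ell_m\ne0$. The $U_i$ are independent by Riemann-Roch, so they form a basis of $\ker\ell_m$. The differential $\ell_m(\omega)$ thus vanishes at all $p_i$, and since $h^0=1$, its divisor is $2\sum p_i$. Hence $\ell_m(z(s))=-\sum c_is_i^3+O(|s|^4)$ with all $c_i\ne0$. The claim follows by taking the cubic term of the identity $\theta_m(\tau,z(s))=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modular}]
Let $\TT$ be the bundle on $\calA$ of tangent spaces to the abelian varieties at the origin, so that $\det\TT^*=\calL^2$. By~\eqref{eq:transf}, the $\ell_m$ are sections of $\TT^*\otimes\calL$. They span every fiber, because the functions $\theta_m(\tau,2z)$ embed the abelian variety. A wedge product of $g-1$ of them is a section of $\TT\otimes\calL^{g+1}$.

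Let $\tau_1$ be a period matrix of a hyperelliptic curve $C_1$, and fix the characteristic $m$ given by $g-1$ distinct Weierstrass points. Lemma~\ref{lm:fermat} applies to $C_1$, and to all curves near it. Complete $\ell_m$ to a basis at $\tau_1$ by $g-1$ other forms $\ell_{m'}$. Omitting these one at a time and taking wedge products, we obtain sections $v_1,\ldots,v_{g-1}$ of $\TT\otimes\calL^{g+1}$. They lie in $\ker\ell_m$ for all $\tau$, and form a basis of it near $\tau_1$. For $u\in\CC^{g-1}$ put $U(u):=\sum u_iv_i$.

\smallskip
\emph{Step 1: equations for KP vectors.} Let $\Psi$ be the matrix with the $n+1$ columns $\Phi(0)$, $\partial_i\partial_j\Phi(0)$, and write $U=U(u)$. Our first family of polynomials in $u$ consists of the maximal minors of $\left(\Psi\mid\partial_U^4\Phi(0)\right)$. They are quartic in $u$.

Next choose $n+1$ rows such that the corresponding minor $\Psi_0$ of $\Psi$ is non-zero at $\tau_1$. Solve the first equation in~\eqref{eq:KP}, in these rows, for $q\in\Sym^2\CC^g$ and $c$. By Cramer's rule, $\hat q:=\Psi_0\,q$ is holomorphic on $\calH_g$ and quartic in $u$. Let $\eta$ and $\eta'$ run over the linear forms $\ell_a(U)\ell_{a'}-\ell_{a'}(U)\ell_a$, for odd $a,a'\in K_g$. These forms vanish on $U$, and they span $U^\perp$ if $U\ne0$. Our second family consists of the $2\times2$ minors of the matrix $(\hat q(\eta,\eta'))_{\eta,\eta'}$. They have degree $12$ in $u$.

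The coefficients of all these polynomials are modular forms. Indeed, multiplying the even function $\Phi$ by the factor $e^{2b(z)}$ coming from~\eqref{eq:transf} adds a multiple of $\Phi(0)$ to each $\partial_i\partial_j\Phi(0)$, and adds multiples of $\Phi(0)$ and $\partial_U^2\Phi(0)$ to $\partial_U^4\Phi(0)$. This does not change the minors of the first family or $\Psi_0$. It changes $\hat q$ by a multiple of $U\cdot U$, which does not affect $\hat q(\eta,\eta')$. Since $\det\Sym^2\TT^*=\calL^{2g+2}$, the coefficients have degree $2n+6g+10$ for the first family, and $2(2n+8g+14)$ for the second.

For $U\ne0$, a tensor $q$ has the shape required in~\eqref{eq:KP} if and only if its restriction to $U^\perp$ has rank at most one. So for $\tau$ near $\tau_1$ and $u\ne0$, both families vanish at $u$ if and only if $U(u)$ is a KP vector.

\smallskip
\emph{Step 2: eliminating $u$.} Put $T_{ijk}:=\partial_{v_i}\partial_{v_j}\partial_{v_k}\theta_m(\tau,0)$. The factor $e^{b(z)}$ changes the cubic term of $\theta_m$ by a multiple of $\ell_m$, so the $T_{ijk}$ are modular forms of degree $3g+4$. For $u\in\CC^{g-1}$ let $T_u$ be the symmetric matrix $(\sum_kT_{ijk}u_k)_{ij}$. Fix a constant vector $u^0$ such that $T_{u^0}$ is invertible at $\tau_1$, which is possible by Lemma~\ref{lm:fermat}. Let $R$ be the adjugate of $T_{u^0}$, and define a linear map
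$$
\Delta:\CC^{g-1}\to\CC^{g-1}\otimes\CC^{g-1},\qquad \Delta(u):=R\,T_u\,R.
$$
Its values are symmetric tensors, and its coefficients are modular forms of degree $(2g-3)(3g+4)$. Define $\Delta_k:\CC^{g-1}\to(\CC^{g-1})^{\otimes k}$ by $\Delta_2:=\Delta$ and $\Delta_{k+1}:=(\Delta\otimes1)\circ\Delta_k$. Our modular forms are the coefficients of the linear maps
\begin{equation}\label{eq:modular}
(\Delta\otimes1)\circ\Delta-(1\otimes\Delta)\circ\Delta\qquad\text{and}\qquad G\circ\Delta_k,
\end{equation}
where $G$ runs over the polynomials of Step 1, viewed as symmetric $k$-linear forms with $k=4$ or $12$. Their degrees are at most
$$11(2g-3)(3g+4)+2(2n+8g+14)\le70g^2.$$
Multiplying by the appropriate powers of all the theta constants, we make the degrees equal to $70g^2$ without changing the zero locus.

For a curve near $C_1$, let $u^1,\ldots,u^{g-1}$ be the basis of $\CC^{g-1}$ with $U(u^i)=U_i$. By Lemma~\ref{lm:fermat}, $\Delta(u^i)$ is a non-zero multiple of $u^i\otimes u^i$. Since the $U_i$ are KP vectors, the maps~\eqref{eq:modular} vanish on this basis. As $J$ is irreducible, our forms vanish on all of $J\cap\calA$.

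Conversely, suppose that the maps~\eqref{eq:modular} vanish at some $\tau$ near $\tau_1$. Then the transpose of $\Delta$ is a commutative and associative product on the dual of $\CC^{g-1}$. At $\tau_1$ this algebra is a product of copies of $\CC$, so multiplication by some element is invertible, and this remains true at $\tau$. Hence the algebra at $\tau$ has a unit, and so has a non-zero homomorphism to $\CC$. Such a homomorphism is a vector $u\ne0$ with $\Delta(u)=u\otimes u$. Then $G(u)=G(\Delta_k(u))=0$ for all $G$, so $U(u)$ is a KP vector. Indecomposability is an open condition, and so $\tau$ is a Jacobian by Shiota's theorem. Thus the zero locus coincides with $J$ near $\tau_1$, which proves the proposition.
\end{proof}

\section{A lifting lemma}
The following lemma is the Kawamata-Shokurov method from the proof of the base point free theorem, with the degrees recorded. The use of vanishing theorems to obtain bounds linear in the degrees of defining equations goes back to Bertram, Ein and Lazarsfeld~\cite{bel}. For the vanishing theorems and for Castelnuovo-Mumford regularity we refer to~\cite[Sections 1.8 and 9.1]{laz}.

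\begin{lm}\label{lm:lift}
Let $P$ be a normal projective variety of dimension $s$, let $P^\circ\subset P$ be a smooth open subset, and let $H$ be an ample and base point free Cartier divisor on $P$. Let $\fa\ne0$ be an ideal sheaf generated by sections of $eH$, and let $Z\subset V(\fa)$ be an irreducible closed subvariety meeting $P^\circ$. Put $\nu:=s(e+1)+1$.

Then there exist a projective resolution $\mu:\wP\to P$, which may be taken to resolve any given rational map from $P$ to a projective space, a smooth prime divisor $E\subset\wP$ with $Z\subset\mu(E)\subset V(\fa)$, and an effective divisor $B$ on $\wP$, such that $D:=K_{\wP}-B+\nu\mu^*H$ has the following properties.
\begin{itemize}
\item[(i)] $H^j(\wP,D+L)=H^j(\wP,D-E+L)=0$ for all $j>0$ and all nef divisors $L$.
\item[(ii)] There is a section $h$ of $D$ that does not vanish identically on $E$ and, when viewed as a section of $K_{P^\circ}+\nu H$, does not vanish identically on $Z\cap P^\circ$.
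\item[(iii)] On the open set $\{h\ne0\}\subset P^\circ$, the ideal sheaf of the variety $\mu(E)$ is generated by the functions $G/h$, for $G\in H^0(\wP,D-E)$.
\end{itemize}
\end{lm}
\begin{proof}
By Hironaka's theorem we can choose $\mu$ to be a composition of blowups, with a simple normal crossing divisor $\sum E_i$ containing all their exceptional divisors, such that $\fa\cdot\calO_{\wP}=\calO(-\sum b_iE_i)$. We may also assume that one of the $E_i$ is the divisor obtained by blowing up $Z$ at its generic point. There are rational numbers $0<\ep_i<1$ such that $\mu^*H-\sum\ep_iE_i$ is ample, and this remains true after a small change of the $\ep_i$.

Over $P^\circ$, write the relative canonical divisor as $\sum a_iE_i$, with $a_i\ge0$. Put
$$
c:=\min\left\{\frac{a_i+1-\ep_i}{b_i}\ :\ b_i>0,\ \mu(E_i)\supset Z\right\}.
$$
The divisor obtained by blowing up $Z$ has $a_i+1=\operatorname{codim}Z$ and $b_i\ge1$, so $0<c<s$. After perturbing the $\ep_i$, we may assume that the minimum is attained only for $i=0$, and that $cb_i+\ep_i\notin\ZZ$ for all $i\ne0$. Choose a rational number $c'$ slightly smaller than $c$, and put
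$$E:=E_0,\qquad B:=\sum\lfloor c'b_i+\ep_i\rfloor E_i,\qquad\text{so that}\quad B+E=\sum\lfloor cb_i+\ep_i\rfloor E_i .$$
The coefficient of $E$ in $B$ is $a_0$, and the coefficient of any $E_i$ with $\mu(E_i)\supset Z$ is at most $a_i$.

The divisor $e\mu^*H-\sum b_iE_i$ is base point free. Hence for $t\in\{c,c'\}$, any integer $k\ge se+1=\nu-s$, and any nef $L$, the $\QQ$-divisor
$$k\mu^*H+L-\sum(tb_i+\ep_i)E_i$$
is ample. The Kawamata-Viehweg theorem now gives (i), and in fact gives it with $\nu$ replaced by any $k\ge\nu-s$. By its relative version, the higher direct images of $\calO(D)$ and $\calO(D-E)$ under $\mu$ vanish. Thus $\mu_*\calO(D)$ and $\mu_*\calO(D-E)$ are $0$-regular with respect to $H$, and are therefore globally generated.

On $P^\circ$, the sheaf $\mu_*\calO(D)$ is $\calO(K_{P^\circ}+\nu H)$ multiplied by the ideal sheaf $\mu_*\calO(\sum a_iE_i-B)$. By the bounds on the coefficients of $B$, this ideal is trivial at the generic point of $Z$. So some global section $h$ is non-zero there as a section of $K_{P^\circ}+\nu H$. It is then also non-zero at the generic point of $\mu(E)$, so its order along $E$ as a section of $D$ is $a_0-a_0=0$. This proves (ii).

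Finally, on $\{h\ne0\}$ the section $h$ generates $\mu_*\calO(D)$. For a local function $f$, the section $fh$ lies in $\mu_*\calO(D-E)$ if and only if $f$ vanishes on $\mu(E)$. So (iii) follows from the global generation of $\mu_*\calO(D-E)$.
\end{proof}

\section{Reducing the number of variables}
Applying Lemma~\ref{lm:lift} to $P=\PP^N$ would give a bound linear in $N$. We will instead apply it to a product of at most $r$ projective lines.

Let $Z$ and $r$ be as in Theorem~\ref{thm:general}. We number the homogeneous coordinates so that $x_0$ does not vanish identically on $Z$, and work in the affine chart $x_0=1$. The next lemma is modeled on the use of maximal dissociated sets in additive combinatorics. Its last step is the usual argument for linear spaces of matrices of bounded rank, as in Flanders~\cite{flanders}.

\begin{lm}\label{lm:few}
For some $1\le s\le r$ there exist affine linear functions $y=(y_1,\ldots,y_s)$ of $x_1,\ldots,x_N$, and polynomials $f,p_0,\ldots,p_N\in\CC[t_1,\ldots,t_s]$ of degree at most one in each variable, with $f\ne0$, such that in the function field of $Z$
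$$f(y)=0,\qquad p_0(y)\ne0,\qquad x_i=p_i(y)/p_0(y)\quad\text{for all }i.$$
\end{lm}
\begin{proof}
Let $V$ be the space of affine linear functions. We define subspaces $\Lambda_j\subset\CC(Z)$ by $\Lambda_0:=\CC$ and $\Lambda_j:=\Lambda_{j-1}+y_j\Lambda_{j-1}$, where $y_j\in V$ is chosen to make $\dim\Lambda_j$ as large as possible. Thus $\Lambda_j$ is spanned by the $2^j$ square-free monomials in $y_1,\ldots,y_j$, and $\dim\Lambda_j\le\hf_Z(j)$. Let $s\le r$ be the first index with $\dim\Lambda_s<2^s$. Then the square-free monomials in $y_1,\ldots,y_s$ satisfy a non-trivial linear relation $f$. Since those in $y_1,\ldots,y_{s-1}$ are independent, it has the form $a+y_sb=0$, with $a,b\in\Lambda_{s-1}$ and $b\ne0$.

We claim that $vb\in\Lambda_s$ for every $v\in V$. For $\ep\in\CC$ consider the linear map
$$\al_\ep:\Lambda_{s-1}\oplus\Lambda_{s-1}\to\CC(Z),\qquad \al_\ep(a',b'):=a'+(y_s+\ep v)b'.$$
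Choose vectors $\xi_i$ that $\al_0$ maps to a basis of $\Lambda_s$. If $vb\notin\Lambda_s$, then for small $\ep\ne0$ the vectors $\al_\ep(\xi_i)$, together with $\ep^{-1}\al_\ep(a,b)=vb$, are linearly independent. This contradicts the choice of $y_s$, and proves the claim.

It remains to write $b=p_0(y)$ and $x_ib=p_i(y)$.
\end{proof}

What matters in this lemma is that the denominator $p_0$ is the same for all $N$ coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $P:=(\PP^1)^s\supset\CC^s$ and $H:=\calO(1,\ldots,1)$. Sections of $kH$ are polynomials in $t_1,\ldots,t_s$ of degree at most $k$ in each variable, and $K_P=-2H$. Let $\phi:=(p_0:\ldots:p_N):P\dashrightarrow\PP^N$, and let $Z'\subset P$ be the closure of the image of $Z$ under $y$. Denote by $y_j(p)$ the result of homogenizing $y_j$ to a linear form and substituting $p_0,\ldots,p_N$. Let $\fa$ be generated by the following sections of $eH$:
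\begin{equation}\label{eq:ideal}
f,\qquad R(p_0,\ldots,p_N)\ \text{ for }R\in I,\qquad t_jp_0-y_j(p)\ \text{ for }1\le j\le s .
\end{equation}
By Lemma~\ref{lm:few}, $\fa\ne0$ and $Z'\subset V(\fa)$. We apply Lemma~\ref{lm:lift} to $Z'$, with $P^\circ=P$, choosing $\mu$ so that $\varphi:=\phi\circ\mu$ is a morphism. Put
$$W':=\mu(E),\qquad W:=\varphi(E).$$
Since $W'\supset Z'$, the set $W'_0:=\{t\in W'\cap\CC^s:h(t)p_0(t)\ne0\}$ is dense in $W'$ and meets $Z'$. Hence $W$ is the closure of $\phi(W'_0)$, and it contains $Z$. By~\eqref{eq:ideal} we have $W\subset V(I)$, and
\begin{equation}\label{eq:inverse}
y\circ\phi=\operatorname{id}\quad\text{on }W'_0 .
\end{equation}

Sections of $D$ are polynomials of degree at most $\nu-2=s(e+1)-1$ in each variable. So the polynomial $(hp_0^s)(y(x))$ has total degree at most
$$s(\nu-2+s)=(e+2)s^2-s<d .$$
Let $Q$ be its homogenization to degree $d$. Then $Q$ is divisible by $x_0$, and does not vanish identically on $Z$.

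\smallskip
To prove (a), let $\Sigma$ be the closed subscheme of $\{Q\ne0\}\subset\CC^N$ defined by the polynomials
$$x_i\,p_0(y(x))-p_i(y(x))\ \text{ for }1\le i\le N,\qquad G(y(x))\ \text{ for }G\in H^0(\wP,D-E),$$
all of which have degree at most $d$. By the second group of equations and Lemma~\ref{lm:lift}(iii), $y$ maps $\Sigma$ to the reduced scheme $W'_0$. By the first group, $\phi\circ y$ is the identity on $\Sigma$. By~\eqref{eq:inverse}, $\phi$ maps $W'_0$ to $\Sigma$, and is inverse to $y$. So $\Sigma$ is reduced and equal to $\phi(W_0')$. Being closed in $\{Q\ne0\}$, it is equal to $W\cap\{Q\ne0\}$.

\smallskip
To prove (b), we return to homogeneous coordinates, and view $x_0,\ldots,x_N$ as sections of the nef line bundle $L:=\varphi^*\calO(1)$. Put $M_k:=H^0(\wP,D+kL)$. Since $E$ is smooth and surjects onto $W$, the section $F$ pulls back to a section of $kL$ on $E$. By Lemma~\ref{lm:lift}(i) we have $H^1(\wP,D-E+kL)=0$, so $hF$ is the restriction to $E$ of some $\sigma\in M_k$.

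The Koszul complex of $x_0,\ldots,x_N$ on $\wP$ is exact. For $k>s$, Lemma~\ref{lm:lift}(i) gives $H^i(\wP,D+(k-1-i)L)=0$ for $1\le i\le s=\dim\wP$. It follows that $M_k=\sum_i x_iM_{k-1}$ for $k>s$. Putting $j:=\min(k,s)$, we can therefore write
$$\sigma=\sum_{|\al|=k-j}x^\al\sigma_\al,\qquad\sigma_\al\in M_j.$$
There is a section $\be$ of $\mu^*H-L$ such that $\mu^*p_i=\be x_i$ for all $i$. The product $\be^j\sigma_\al$ is a section of $D+j\mu^*H$, and so is a polynomial $G_\al(t)$ of degree at most $\nu-2+j$ in each variable. We obtain an equality of rational functions on $\wP$:
$$\frac{\sigma}{h\,x_0^k}=\sum_\al\Big(\frac{x}{x_0}\Big)^{\al}\frac{G_\al(t)}{h(t)\,p_0(t)^j}.$$
None of the denominators vanishes identically on $E$. Restricting to $E$ and using~\eqref{eq:inverse}, we find that on $W$, in the chart $x_0=1$,
$$(hp_0^s)(y(x))\cdot F=\sum_\al x^\al\,\big(p_0^{s-j}G_\al\big)(y(x)).$$
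The right-hand side is a polynomial of degree at most $k+s(\nu-2+s)<k+d$. Homogenizing it to degree $k+d$ proves (b).
\end{proof}

\section{Modular forms and theta constants: proof of the main theorem}
We first find the values of $r$ to be used in Theorem~\ref{thm:general}.

\begin{lm}\label{lm:hilbert}
We have $\hf_J(r)<2^r$ for some $r=O(g^2)$, and $\hf_X(r)<2^r$ for some $r=O(g^2\log g)$.
\end{lm}
\begin{proof}
By Chardin's bound~\cite{chardin}, any irreducible projective variety $Z$ satisfies
$$\hf_Z(r)\le\deg Z\cdot\binom{r+\dim Z}{\dim Z}\le\deg Z\cdot(r+1)^{\dim Z}.$$
It is thus enough to show that $\log\deg J=O(g^2)$ and $\log\deg X=O(g^2\log g)$. These estimates are proved in~\cite{grdegree} for the level $(2,4)$, and we recall the argument. Let $\lambda$ be the Hodge class. As theta constants have weight $1/2$, the degrees of $J$ and $X$ are bounded by the index of $\Gamma_g(4,8)$, which is at most $8^{4g^2}$, times the top self-intersection number of $\lambda$ on $\overline\calM_g$ and on a toroidal compactification of $\calA_g$, respectively.

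On $\overline\calM_g$ the classes $\lambda$ and $\kappa_1-\lambda=11\lambda-\de$ are nef~\cite{ch}, so $\lambda^{3g-3}\le\kappa_1^{3g-3}$. The upper bound for Weil-Petersson volumes (see~\cite[Section 6]{grdegree}) says that $\kappa_1^{3g-3}\le(3g-3)!\,c^g g^{2g}$ for an absolute constant $c$. This gives the estimate for $J$. The estimate for $X$ follows from van der Geer's formula (see~\cite[Section 5]{grdegree})
\[
\lambda^n=n!\prod_{k=1}^g\frac{|\zeta(1-2k)|}{2\,(2k-1)!!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conductor}]
Apply Theorem~\ref{thm:general} to $Z=X$, with $I$ the set of relations~\eqref{eq:riemann} and $r$ as in Lemma~\ref{lm:hilbert}. By Proposition~\ref{prop:riemann} we have $W=X$, so the statement is part (b) of the theorem.
\end{proof}

\begin{proof}[Proof of the main theorem]
We first make the equations of Proposition~\ref{prop:modular} reduced. Apply Lemma~\ref{lm:lift} with $P=\calA^*$, $P^\circ=\calA$, $H=\calL$ and $e=70g^2$, taking for $\fa$ the ideal generated by these equations, and for $Z$ the closure of $J\cap\calA$ in $\calA^*$. Since $Z$ is an irreducible component of $V(\fa)$, we have $\mu(E)=Z$. We thus obtain modular forms $h,F_1,\ldots,F_k$ of degree
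$$n(70g^2+1)+1+(2g+2)=O(g^4),$$
such that $h$ does not vanish identically on $J$, and the $F_i$ generate the ideal sheaf of $J$ on $\{h\ne0\}\subset\calA$.

Choose odd characteristics such that $\chi:=\ell_{m_1}\wedge\ldots\wedge\ell_{m_g}$ does not vanish identically on $J$. This is a modular form of degree $g+2$. It is a cusp form, because only positive definite matrices occur in the Fourier expansions of such determinants, and $\Sp(2g,\ZZ)$ permutes them up to scalars. Put $F_0:=h\chi$.

Now apply Theorem~\ref{thm:general} to $Z=J$, with $I$ the set of relations~\eqref{eq:riemann}, and with $r=O(g^2)$ as in Lemma~\ref{lm:hilbert}. We obtain an irreducible variety $W\supset J$ and a form $Q_0$ of degree $d=6r^2=O(g^4)$, not vanishing identically on $J$. By Proposition~\ref{prop:riemann}, $W\subset X$. As $W$ meets $\calA$, its normalization maps to $\calA^*$, so modular forms pull back to sections on this normalization. By part (b) of the theorem there are homogeneous polynomials $S_0,\ldots,S_k$ in the theta constants, of degree $O(g^4)$, such that
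$$S_i=Q_0F_i\quad\text{on the normalization of }W,\qquad 0\le i\le k.$$
Let $S_{k+1},\ldots,S_l$ be the forms of degree $d$ given by part (a), and put $Q:=Q_0S_0$. This polynomial has degree $O(g^4)$, and does not vanish identically on $J$.

On the open set $\{Q\ne0\}\subset\PP^N$, the forms $S_{k+1},\ldots,S_l$ define the reduced scheme $W^\circ:=W\cap\{Q\ne0\}$. Since $\chi$ vanishes on the boundary of $\calA^*$, the set $W^\circ$ is contained in $\{h\ne0\}\subset\calA$. Hence $S_1,\ldots,S_k$ define on $W^\circ$ its scheme-theoretic intersection with $J$. As $J\subset W$, this intersection is the reduced scheme $J\cap\{Q\ne0\}$. Since $\calI_g^J$ is prime and does not contain $Q$, it follows that $\calI_g^J=(S_1,\ldots,S_l):Q^\infty$. This proves (1).

For (2), take a smooth point of $J$ at which $Q\ne0$. It lies in $\calA$, and by (1) the differentials of the $S_i$ span the conormal space to $J$ in $\calA$ at this point. This space has dimension $n-(3g-3)=(g-2)(g-3)/2$. Choose that many of the $S_i$, with differentials forming a basis of it. Near the point, their common zero locus in $\calA$ is smooth of dimension $3g-3$ and contains $J$. It is therefore equal to $J$ there, and so has the Jacobian locus as an irreducible component.
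\end{proof}

\begin{rem}\label{rem:linear}
The resolutions in the proof are needed only to bound the degree. Put $d:=\lceil Cg^4\rceil$. By the main theorem, any basis of the degree $d$ part of $\calI_g^J$ defines $J$ as a reduced scheme near its general point, and $(g-2)(g-3)/2$ general elements of this space give a weak solution. By B\'ezout's theorem, a form of degree $d$ vanishes on $J$ as soon as its restriction to $J$ vanishes to order greater than $d\cdot\deg J$ at one smooth point. So this space is the kernel of the matrix of Taylor coefficients along $\calM_g$, up to that order, of the degree $d$ monomials in theta constants at any one non-hyperelliptic curve. This matrix has $2^{O(g^5)}$ entries.
\end{rem}

\begin{rem}
We do not prove that equations of polynomial degree can be chosen to have no additional components. Any such components of our equations lie in the hypersurface $Q=0$. Our argument gives no information there, because Lemma~\ref{lm:few} controls the denominator $p_0$ only at the generic point of $J$. We also have no reason to think that the exponent $4$ is optimal.
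\end{rem}

\begin{thebibliography}{99}
\bibitem{accola} R.~D.~M. Accola, \emph{On defining equations for the Jacobian locus in genus five}, Proc. Amer. Math. Soc. \textbf{89} (1983), 445--448.

\bibitem{bel} A.~Bertram, L.~Ein and R.~Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem{chardin} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{ch} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem{donagi} R.~Donagi, \emph{Big Schottky}, Invent. Math. \textbf{89} (1987), 569--599.

\bibitem{fgsm} H.~M. Farkas, S.~Grushevsky and R.~Salvati Manni, \emph{An explicit solution to the weak Schottky problem}, Algebr. Geom. \textbf{8} (2021), 358--373; arXiv:1710.02938.

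\bibitem{flanders} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{freitag4} E.~Freitag, \emph{Die Irreduzibilit\"at der Schottkyrelation (Bemerkung zu einem Satz von J.~Igusa)}, Arch. Math. \textbf{40} (1983), 255--259.

\bibitem{fsm} E.~Freitag and R.~Salvati Manni, \emph{Riemann relations}, arXiv:2612.08658.

\bibitem{vg} B.~van Geemen, \emph{Siegel modular forms vanishing on the moduli space of curves}, Invent. Math. \textbf{78} (1984), 329--349.

\bibitem{grdegree} S.~Grushevsky, \emph{The degree of the Jacobian locus and the Schottky problem}, arXiv:math/0403009.

\bibitem{grsurvey} S.~Grushevsky, \emph{The Schottky problem}, in: Current developments in algebraic geometry, MSRI Publ. \textbf{59}, 2012, 129--164.

\bibitem{igusabook} J.-I. Igusa, \emph{Theta functions}, Grundlehren Math. Wiss. \textbf{194}, Springer, 1972.

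\bibitem{igusa4} J.-I. Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 531--545.

\bibitem{igusavariety} J.-I. Igusa, \emph{On the variety associated with the ring of Thetanullwerte}, Amer. J. Math. \textbf{103} (1981), 377--398.

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{msv} C.~McCrory, T.~Shifrin and R.~Varley, \emph{Siegel modular forms generated by invariants of cubic hypersurfaces}, arXiv:alg-geom/9403005.

\bibitem{mumford} D.~Mumford, \emph{On the equations defining abelian varieties II}, Invent. Math. \textbf{3} (1967), 75--135.

\bibitem{sasaki} R.~Sasaki, \emph{Modular forms vanishing at the reducible points of the Siegel upper-half space}, J. Reine Angew. Math. \textbf{345} (1983), 111--121.

\bibitem{shiota} T.~Shiota, \emph{Characterization of Jacobian varieties in terms of soliton equations}, Invent. Math. \textbf{83} (1986), 333--382.

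\bibitem{taimanov} I.~A. Taimanov, \emph{Secants of abelian varieties, theta functions, and soliton equations}, Russian Math. Surveys \textbf{52} (1997), 147--218; arXiv:alg-geom/9609019.
\end{thebibliography}
\end{document}
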